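\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Speh}{\mathrm{Speh}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}

\title{On the traces of representations of Arthur type, for a twisted linear group and for a $p$-adic classical group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $F$ be a finite extension of $\Q_p$. Write $\theta$ for the involution $g\mapsto J\,{}^tg^{-1}J^{-1}$ of $GL(N,F)$, where $J$ is antidiagonal with alternating entries $\pm1$, and put $\tilde G(N)=GL(N,F)\rtimes\langle\theta\rangle$. An Arthur parameter $\psi$ of dimension $N$ is a sum of representations $\rho\otimes S_a\otimes S_b$ of $W_F\times SL(2,\mathbb C)\times SL(2,\mathbb C)$. Here $S_a$ is irreducible of dimension $a$, and $\rho$ is identified with a unitary cuspidal representation of some $GL(d_\rho,F)$. The product $\pi(\psi)$ of the corresponding Speh representations is irreducible. When $\psi$ is self-dual we extend it to $\tilde G(N)$ with the Whittaker normalization, and write $\tilde\pi(\psi)$ for the twisted trace $g\mapsto \mathrm{tr}\,\pi(\psi)(g,\theta)$.

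M{\oe}glin and Waldspurger \cite{MW} reduce the computation of $\tilde\pi(\psi)$ to that of tempered traces. Their main identity \cite[2.3]{MW} is a recursion, and it requires the restriction of $\psi$ to the diagonal $SL(2,\mathbb C)$ to be multiplicity free. The recursion stops at the elementary parameters, which are handled by a complex. The remaining parameters are reached through Jacquet modules, and the signs are the subject of a separate computation. This does not exhibit the expansion of $\tilde\pi(\psi)$ in standard modules, whose coefficients are the integers $n(\psi,\phi)$ of \cite[(2.2.9)]{A}.

We give this expansion in closed form for every self-dual $\psi$. We then go beyond the stable distribution: for $Sp(2n,F)$ and split $SO(2n+1,F)$, we give a closed formula for the character of each member of each Arthur packet.

To describe the formulas, suppose that a single self-dual $\rho$ occurs and that $a+b$ has constant parity. To $(\rho,a,b)$ attach the interval $I=[B,A]$ with $B=(a-b)/2$ and $A=(a+b)/2-1$. Note that $B$ may be negative. Consider the Clifford algebra with generators $x_u$ and relations
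\[
x_ux_v+x_vx_u=2z_{uv},
\]
where the $z_{uv}$ are central indeterminates. A monomial $\prod z_{uv}\cdot x_{u_1}\cdots x_{u_r}$ with $u_1\ge\dots\ge u_r$ can be read as a $\theta$-stable standard module: $z_{uv}$ stands for the segment $[-v,u]$ together with its dual, and $x_u$ for the segment $[-u,u]$. Call this reading $\tilde\Phi$. Let $\omega_I$ be the antisymmetrized product of the $x_u$, $u\in I$. If the blocks of $\psi$ are numbered so that $a_1\ge\dots\ge a_k$, we prove in \ref{thmGL} that
\[
\tilde\pi(\psi)=(-1)^{\sum_j\lfloor b_j^2/4\rfloor}\,\tilde\Phi(\omega_{I_1}\cdots\omega_{I_k}).\tag{I}
\]
The right side is an explicit sum over partial matchings (\ref{wick}), each of which contributes at most one standard module. For $k=1$ and $a\ge b$, expanding along the last index gives back the identity of \cite{MW}.

For the classical groups we write $x_u=x_u^++x_u^-$ in a larger Clifford algebra, graded by $\deg x_u^\pm=\pm1$. Its monomials are read, by a map $\Phi$, as standard modules of the classical group. Let $\omega_I^\chi$ be the component of $\omega_I$ of degree $\chi$. Number the blocks so that $B_1\ge\dots\ge B_k$. M{\oe}glin's parametrization of the packet, in the form due to Atobe, can be written $\chi=(\chi_1,\dots,\chi_k)\mapsto\pi(\bI,\chi)$. With $l_j=(b_j-|\chi_j|)/2$, we prove in \ref{thmH} that
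\[
\pi(\bI,\chi)=(-1)^{\sum_jl_j(b_j-l_j)}\,\Phi(\omega_{I_1}^{\chi_1}\cdots\omega_{I_k}^{\chi_k}).\tag{II}
\]
So the transfer becomes the inclusion of one Clifford algebra in the other, and the packet is obtained by splitting each factor of (I) into homogeneous parts.

The untwisted counterpart of (I) is Tadi\'c's determinantal formula \cite{T1}, \cite{LM}. There one treats a single block and multiplies the results. This fails for twisted traces, which can involve standard modules absent from the ordinary character (\ref{examples}). For classical groups, Atobe \cite{At3} has a determinantal formula for his ladder representations, a class which contains the packets of irreducible parameters. In another direction, Chai \cite{Ch} proves the twisted Kazhdan--Lusztig conjecture for the unramified principal series of $GL(N)$. Assuming that conjecture in general, Cunningham, Hazeltine, Liu, Lo, Ray and Xu \cite{CHLLRX} prove that Arthur's distributions are the microlocal ones. These results interpret the coefficients geometrically. Formulas (I) and (II) evaluate them, and no Kazhdan--Lusztig theory is used.

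The closest precedents are archimedean, and they guided the definitions below. Our relations between the $x_u^\pm$ imitate the Hecht--Schmid identities for $U(p,q)$. The product in (II) imitates the construction of packets by cohomological induction \cite{MR}. For well separated blocks, (I) and (II) are analogues of the character formulas for Adams--Johnson packets used in \cite{AMR}. When $F=\Q_p$, $\rho$ is trivial and all $a_j>b_j$, Deng, Huang, Xu and Zhao \cite{DHXZ} match packets and standard modules with those of real unitary groups, so in that range the analogy is a theorem. To our knowledge no closed formula was known for general $\psi$, on either side of the transfer.

The proofs rest on the fact that Jacquet functors act as derivations of the Clifford algebra. As in \cite[2.4]{MW}, one may then move the blocks far apart. For the linear group the trace is then characterized up to a scalar by the vanishing of some Jacquet modules, and the scalar is read from one coefficient. For the classical groups this vanishing only determines the span of the packet, and most of Section 5 is spent separating its members. Formula (I) is independent of the trace formula. For (II) we use results of Arthur, M{\oe}glin and Atobe, which are stated in Section 4.

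\section{Definitions and notation}

\subsection{Lines, intervals and families}\label{families}
Put $\nu=|\det|$. A \emph{line} is a pair $(\rho,Z)$, where $\rho$ is self-dual cuspidal and $Z$ is $\Z$ or $\frac12+\Z$. An \emph{index} is an element of $Z$, together with its line. Comparisons between indices, or between intervals, are only made on a common line.

Let $R$ be the sum of the Grothendieck groups of the $GL(N,F)$, tensored with $\Q$. It is a commutative ring for induction. For indices $u,v$ with $u+v\ge0$, let
\[
\delta(u,v)=\St(u+v+1,\rho)\,\nu^{(u-v)/2}
\]
be the irreducible submodule of $\rho\nu^u\times\dots\times\rho\nu^{-v}$. Put $\delta(u,v)=1$ if $u+v=-1$ and $\delta(u,v)=0$ if $u+v<-1$. We have ${}^\theta\delta(u,v)=\delta(v,u)$. We write $[u]=\rho\otimes S_{2u+1}$ for the parameter of $\delta(u,u)$, so that $[-1/2]=0$.

Let $D_c$ be the Jacquet functor which removes $\rho\nu^c$ on the left, and $D'_c$ the one which removes $\rho\nu^{-c}$ on the right. They are derivations of $R$, and each $D_c$ commutes with each $D'_{c'}$. We have $D_c\delta(c,v)=\delta(c-1,v)$ and $D'_c\delta(u,c)=\delta(u,c-1)$. They kill the other $\delta(u,v)$.

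A block $(\rho,a,b)$ with $\rho$ self-dual is the same thing as an interval $I=[B,A]=\{B,B+1,\dots,A\}$ of a line, with $a=A+B+1\geq1$ and $b=|I|$. Tadi\'c's formula \cite{T1} for the Speh representation reads
\[
\Speh(\rho,a,b)=(-1)^{b(b-1)/2}\det\bigl(\delta(u,v)\bigr)_{u,v\in I}.\tag{1}
\]
A \emph{family} is a sequence $\bI=(I_1,\dots,I_k)$ of such intervals, and it defines a parameter $\psi$. It is \emph{ordered by $a$} if $a_i\ge a_j$ whenever $i<j$ and $I_i,I_j$ lie on the same line. Families \emph{ordered by $B$} are defined likewise. Put $m=\max b_j$. The family is \emph{spaced} if $B_j>m$ for all $j$, and $B_i>A_j+m$ whenever $i<j$ and $I_i,I_j$ lie on the same line.

\subsection{Standard modules}\label{standard}
The \emph{exponent} of a standard module is the decreasing sequence to which each factor $\St(a,\rho)\nu^e$ contributes $ad_\rho$ terms equal to $e$. The \emph{infinitesimal character} of a representation of $GL(N,F)$ is its cuspidal support. For a classical group it is that of the representation of $GL(N,F)$ with the same Langlands parameter, and it depends only on the cuspidal support \cite{M2}. We use the following form of the Langlands classification \cite[XI.2.13]{BW}.

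\medskip\noindent
(L) \emph{An irreducible representation is the sum of its standard module and of an integral combination of standard modules with the same infinitesimal character and with exponent strictly smaller for dominance.}
\medskip

A strictly smaller exponent is also strictly smaller for the lexicographic order and for the Euclidean norm.

\begin{lem}
Let $\bI$ be spaced. Consider the $\theta$-stable standard modules which have the cuspidal support of $\pi(\psi)$ and whose exponent has all its terms at most $(m-1)/2$. They are exactly the products $\times_u\delta(u,w(u))$, where $w$ is an involution of $\bigcup I_j$ preserving each $I_j$.
\end{lem}

We work on one line. Let $n(u)$ be the number of factors of the form $\delta(u,\cdot)$ in a $\theta$-stable standard module. It is also the number of factors $\delta(\cdot,u)$. If $f(u)$ is the multiplicity of $\rho\nu^u$ in the cuspidal support, then
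\[
f(u)-f(u+1)=n(u)-n(-u-1).
\]
For $\pi(\psi)$, the function $n$ is the indicator function $n_0$ of $\bigcup I_j$. So the products in the statement have the required properties.

Conversely, take a module with these properties. Then $n(u)-n(-u-1)=n_0(u)$ for $u\ge0$. Suppose that $n(v)>0$ for some $v<0$, and take $v$ minimal. There is a factor $\delta(u,v)$ with $u\ge-v$ and $u-v<m$. Hence $0<u<m$ and $n_0(u)=0$. So $n(-u-1)=n(u)>0$, although $-u-1<v$. This contradiction shows that $n=n_0$. The module is therefore attached to an involution $w$ of $\bigcup I_j$. Since $|u-w(u)|<m$, this involution preserves each $I_j$.

\subsection{Action of $\theta$ and induction}\label{induction}
The involution $\theta$ preserves the standard pinning. We fix an additive character of $F$, and hence a $\theta$-invariant Whittaker datum for every $N$. A $\theta$-stable standard module is extended to $\tilde G(N)$ so that $\theta$ fixes its Whittaker functional, and its Langlands quotient inherits this extension \cite[5.1]{MW}. A tilde denotes the resulting twisted trace.

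Let $\tilde R$ be the $\Q$-span of the twisted traces, for all $N\geq0$. The $\tilde\pi$, for $\pi$ irreducible and $\theta$-stable, form a basis. In a standard module the constituents which are not $\theta$-stable contribute nothing to the twisted trace. So (L) holds in $\tilde R$, and the $\theta$-stable standard modules give a second basis.

Let $\pi$ be a representation of $\tilde G(N)$ and $\tau$ one of $GL(d,F)$. Realize ${}^\theta\tau$ on the space of $\tau$. Then $\theta$ acts on $\tau\otimes\pi\otimes{}^\theta\tau$ by exchanging the outer factors and acting on $\pi$. Hence it acts on the induced representation \cite[1.3]{MW}. On the Levi subgroup, the twisted trace at $(g_1,g_0,g_2)$ is $\mathrm{tr}\,\tau(g_1\theta(g_2))\,\mathrm{tr}\,\pi(g_0,\theta)$, which is additive in $\tau$. This makes $\tilde R$ an $R$-module, and we write the action $\rtimes$.

A $\theta$-fixed element of the Weyl group will be represented by its Tits lift. This lift is $\theta$-fixed. When the element permutes the blocks of a standard Levi subgroup and preserves their simple roots, the lift preserves their pinnings. It then acts by the plain permutation of the blocks.

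\begin{lem}
(i) We have $\tau\rtimes X={}^\theta\tau\rtimes X$ for all $\tau\in R$ and $X\in\tilde R$.

(ii) Let $\tau$ be a product of essentially square-integrable representations, and let $\pi$ be irreducible, tempered and $\theta$-stable. Then $\tau\rtimes\tilde\pi$ is the normalized twisted trace of the standard module having the same factors as $\tau\times\pi\times{}^\theta\tau$.

(iii) If $\pi$ is $\theta$-stable and $\Pi=\tau\times\pi\times{}^\theta\tau$ is irreducible, then $\tau\rtimes\tilde\pi=\tilde\Pi$.
\end{lem}

For (i), replace $\tau$ by $\tau\nu^s$. The standard intertwining operator exchanging the outer factors commutes with $\theta$, by our choice of representative. It is an isomorphism for generic $s$, and the traces are holomorphic in $s$.

For (ii), by (i) and the commutativity of $R$, we may assume that $\tau\times\pi\times{}^\theta\tau$ is itself standard. On the open cell its Whittaker functional is the Jacquet integral of $\lambda_\tau\otimes\lambda_\pi\otimes\lambda_\tau$, where $\lambda_\tau$ and $\lambda_\pi$ are Whittaker functionals. This integral is $\theta$-invariant, as in \cite[5.2]{MW}.

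In (iii) the two sides agree up to sign. Expand $\tau$ and $\tilde\pi$ by (L) and apply (ii). There is a single term whose exponent has maximal norm, and its coefficient is $1$. So the sign is $+$.

\subsection{Action of $\theta$ and Jacquet modules}\label{jacquet}
Let $\Jac^\theta_c$ be the operation of \cite[1.4]{MW}. One takes the Jacquet module for the Levi subgroup $GL(d_\rho)\times GL(N-2d_\rho)\times GL(d_\rho)$ and keeps the part of the form $\rho\nu^c\otimes\pi'\otimes\rho\nu^{-c}$. One lets $\theta$ act on $\pi'$ so that its action on this tensor product is the one described in \ref{induction}. The underlying representation $\pi'$ is $D_cD'_c\pi$. This defines an endomorphism of $\tilde R$.

\begin{lem}
(i) We have $\Jac_c^\theta(\tau\rtimes X)=(D_c\tau+D'_c\tau)\rtimes X+\tau\rtimes\Jac^\theta_cX$.

(ii) Let $\phi$ be a multiplicity free sum of representations $[u]$, $u\geq0$. If $c>0$ and $[c]\subset\phi$, then $\Jac_c^\theta\tilde\pi(\phi)=\tilde\pi(\phi')$, where $\phi'=\phi-[c]+[c-1]$. Otherwise $\Jac_c^\theta\tilde\pi(\phi)=0$.
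\end{lem}

Apply the geometric lemma to $\tau\times\pi\times{}^\theta\tau$. Since $\rho$ is cuspidal, the relevant double cosets are indexed by pairs $(i,j)\in\{1,2,3\}^2$: the representation $\rho\nu^c$ is taken from the $i$-th factor and $\rho\nu^{-c}$ from the $j$-th. The involution $\theta$ sends $(i,j)$ to $(4-j,4-i)$. So only $(1,3)$, $(2,2)$ and $(3,1)$ contribute to the twisted trace. These cosets have $\theta$-fixed representatives as in \ref{induction}, and the isomorphisms of the geometric lemma then commute with $\theta$. The three contributions are $D_c\tau\rtimes X$, $\tau\rtimes\Jac_c^\theta X$ and $D'_c\tau\rtimes X$.

In (ii), $D_cD_c'\pi(\phi)$ is $\pi(\phi')$ in the first case and $0$ in the second. In the first case, Frobenius reciprocity gives a $\theta$-equivariant embedding of $\pi(\phi)$ in $\rho\nu^c\times\Jac_c^\theta\pi(\phi)\times\rho\nu^{-c}$. It induces an isomorphism on Whittaker coinvariants, which have dimension one on both sides. By the Jacquet integral, $\theta$ acts on those of the right side by the same sign as on those of $\Jac_c^\theta\pi(\phi)$. This sign is therefore $+$.

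\section{The Clifford algebra}

\subsection{Definition}\label{clifford}
Fix a line. Let $C$ be the Clifford algebra over the polynomial ring $\Q[z_{uv}]$, where $z_{uv}=z_{vu}$, with generators $x_u^+,x_u^-$ for $u\in Z$ and relations
\[
x_u^sx_v^s+x_v^sx_u^s=0,\qquad x_u^+x_v^-+x_v^-x_u^+=z_{uv}.
\]
We identify signs with $\pm1$. The \emph{charge} is the grading of $C$ in which $x_u^s$ has degree $s$.

A \emph{word} is a product $x_{u_1}^{s_1}\cdots x_{u_r}^{s_r}$ with $u_1\ge\dots\ge u_r$, and with $s_i\ne s_{i+1}$ whenever $u_i=u_{i+1}$. If this last condition fails, the product is zero. A \emph{standard monomial} is the product of a word and of factors $z_{uv}$ with $u>v$. For fixed $u$, the alternating products of $x_u^+$ and $x_u^-$ form a $\Q$-basis of the free $\Q[z_{uu}]$-module on $1,x_u^+,x_u^-,x_u^+x_u^-$. So the standard monomials form a $\Q$-basis of $C$.

Put $x_u=x_u^++x_u^-$, so that $x_ux_v+x_vx_u=2z_{uv}$. These elements generate a subalgebra $C^{st}$. Its words are the products $x_{u_1}\cdots x_{u_r}$ with $u_1\ge\dots\ge u_r$. Its standard monomials are defined as before and form a basis.

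When there are several lines, $C$ and $C^{st}$ denote the ordinary tensor products over the lines. Generators on different lines commute, and there is one charge for each line.

\subsection{The elements $\omega_I$}\label{omega}
For linear combinations $y_i$ of the generators on a line, put
\[
y_1\wedge\dots\wedge y_b=\frac1{b!}\sum_{w\in\mathfrak S_b}\sgn(w)\,y_{w(1)}\cdots y_{w(b)}.
\]
For a finite set $I=\{u_1>\dots>u_b\}$, put $\omega_I=x_{u_1}\wedge\dots\wedge x_{u_b}$. Let $\omega_I^\gamma$ be its component of charge $\gamma$. It is zero unless $\gamma\in\{-b,-b+2,\dots,b\}$. For a family $\bI$ and a sequence $\chi=(\chi_j)$ with $\chi_j\in\{-b_j,-b_j+2,\dots,b_j\}$, put
\[
\omega_\bI=\omega_{I_1}\cdots\omega_{I_k},\qquad\omega_\bI^\chi=\omega_{I_1}^{\chi_1}\cdots\omega_{I_k}^{\chi_k}.
\]

\begin{lem}
Let $|I|=b$.

(i) If $I'\subset I$, then $\omega_{I'}\omega_I=(-1)^{|I'|(b-1)}\omega_I\omega_{I'}$.

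(ii) We have $\omega_I\,\omega_I=(-1)^{b(b-1)/2}\det(z_{uv})_{u,v\in I}$.

(iii) If $c\in I$, then $x_c^s\,\omega_I^\gamma=(-1)^{b-1}\omega_I^{\gamma+2s}\,x_c^{-s}$.
\end{lem}

Extend scalars to the field $\Q(z_{uv})$ and orthogonalize the $x_u$, $u\in I$, by a unipotent change of basis. Then $\omega_I=e_1\cdots e_b$, where the $e_i$ anticommute and $\prod e_i^2=\det(z_{uv})$. This gives (ii). It also gives $x_c\omega_I=(-1)^{b-1}\omega_Ix_c$ for $c\in I$, and hence (i). The element $x_c^+-x_c^-$ anticommutes with every $x_u$. Taking the sum and the difference, we get $x_c^s\omega_I=(-1)^{b-1}\omega_Ix_c^{-s}$. Its homogeneous components are the identities (iii).

\subsection{Expansion of a product}\label{wick}
Let $\bI$ be a family on one line. For several lines, one multiplies the expansions. Let $E$ be the set of pairs $(j,u)$ with $u\in I_j$. We use two orders on $E$. The order $<$ is by increasing $j$ and then by decreasing $u$. The order $\prec$ is by decreasing $u$ and then by increasing $j$.

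Let $t_1,\dots,t_k$ be variables, and put $y_{(j,u)}=t_jx_u^++t_j^{-1}x_u^-$. For $e=(i,u)<f=(j,v)$ put
\[
\kappa(e,f)=\begin{cases}-z_{uv}&\text{if }i=j,\\(t_i/t_j+t_j/t_i)\,z_{uv}&\text{if }i<j\text{ and }u<v,\\0&\text{otherwise.}\end{cases}
\]
A \emph{matching} $M$ is a set of disjoint pairs $e<f$ in $E$. List the pairs of $M$ one after the other, and then the unmatched elements in the order $\prec$. Let $\sgn(M)$ be the sign of this rearrangement of $(E,<)$.

\begin{lem}
We have
\[
\sum_\chi t_1^{\chi_1}\cdots t_k^{\chi_k}\,\omega_\bI^\chi=\sum_M\sgn(M)\prod_{(e,f)\in M}\kappa(e,f)\prod_{e\text{ unmatched}}y_e,\tag{1}
\]
where the last product is taken in the order $\prec$. For $t_1=\dots=t_k=1$, this expresses $\omega_\bI$ in standard monomials of $C^{st}$.
\end{lem}

This is a form of Wick's theorem. Put $\beta_{ef}=\frac12(y_ey_f+y_fy_e)=\frac12(t_i/t_j+t_j/t_i)z_{uv}$. Consider the exterior algebra on symbols $\xi_e$, $e\in E$. Let $\iota_{ef}$ be the double contraction which sends $\xi_e\xi_f\eta$ to $\eta$ when $\eta$ involves neither symbol. These operators commute, have square zero, and satisfy $\iota_{fe}=-\iota_{ef}$.

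Let $Q$ send a monomial in the $\xi_e$ to the wedge product of the corresponding $y_e$. Let $T_<$ send a $<$-increasing monomial to their ordinary product, and define $T_\prec$ likewise. The Clifford relations give
\[
y_e(y_{f_1}\wedge\dots\wedge y_{f_r})=y_e\wedge y_{f_1}\wedge\dots\wedge y_{f_r}+\sum_i(-1)^{i-1}\beta_{ef_i}\,y_{f_1}\wedge\dots\wedge\widehat{y_{f_i}}\wedge\dots\wedge y_{f_r}.
\]
By induction, $T_<=Q\exp(\sum_{e<f}\beta_{ef}\iota_{ef})$, and the same holds for $\prec$.

Let $\xi_E$ be the $<$-increasing product of all the $\xi_e$. The left side of (1) is the product over $j$ of the wedge products of the $y_{(j,u)}$. Inverting the relation between $T_<$ and $Q$ within each interval, we see that it equals $T_<\exp(-\sum'\beta_{ef}\iota_{ef})\xi_E$, where $\sum'$ runs over the pairs $e<f$ in a common interval. Moreover
\[
T_<=T_\prec\exp\Bigl(2\sum_{e<f,\ f\prec e}\beta_{ef}\iota_{ef}\Bigr).
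\]
So the left side of (1) is $T_\prec\exp(\sum_{e<f}\kappa(e,f)\iota_{ef})\xi_E$, which is the right side.

\medskip
Take in particular one interval $I=[B,A]$. Then $\omega_I^\gamma$ is the sum, with coefficients $\pm1$, of all the standard monomials of charge $\gamma$ whose indices are the elements of $I$, each taken once. Put $l=(b-|\gamma|)/2$ and let $s$ be the sign of $\gamma$. One of the terms is
\[
(-1)^{l(b-l)}\prod_{0\le i<l}z_{A-i,B+i}\cdot x^s_{A-l}\cdots x^s_{B+l},\tag{2}
\]
since each of the $l$ nested pairs contributes the sign $(-1)^{b-1}$. The word is empty if $\gamma=0$. We call (2) the \emph{leading term}.

\subsection{Derivations and domination}\label{shift}
The relations of $C$ are linear in each index. So there is a derivation $\partial_c$ of the $\Q$-algebra $C$ which sends $x_c^s$ to $x_{c-1}^s$ and kills the other generators. It sends $z_{uv}$ to the sum of $z_{u-1,v}$ (if $u=c$) and $z_{u,v-1}$ (if $v=c$). It preserves the charges and $C^{st}$. Since the wedge product is alternating,
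\[
\partial_c\omega_I^\gamma=\begin{cases}\omega^\gamma_{(I\setminus\{c\})\cup\{c-1\}}&\text{if }c\in I\text{ and }c-1\notin I,\\0&\text{otherwise.}\end{cases}\tag{1}
\]
The operator $D_c$ acts by the same rule on the set of rows of a minor of $(\delta(u,v))$, and $D'_c$ on its set of columns.

Let $\bI$ be ordered by $B$. A family $\bI'$ \emph{dominates} $\bI$ if it is spaced and $I'_j=I_j+h_j$ with integers $h_j\ge0$. Such families exist. We then form a sequence $\bc$ of indices: for $j=k,\dots,1$, and for $h=h_j,\dots,1$, we list $B_j+h,\dots,A_j+h$. We write $\partial_\bc$ for the successive application of the $\partial_c$ along $\bc$, and we use the same notation for Jacquet functors.

\begin{lem}
We have $\partial_\bc\omega^\chi_{\bI'}=\omega^\chi_\bI$. At each step, the element to which $\partial_c$ is applied is killed by $\partial_c^2$. If $\psi'$ is the parameter of $\bI'$, then $D_\bc D'_\bc\pi(\psi')=\pi(\psi)$.
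\end{lem}

Consider a step at which the $j$-th interval is being moved. For $i<j$ we have $c\notin I'_i$. For $i>j$ we have $c>B_j\ge B_i$, so $\partial_c$ kills $\omega_{I_i}^{\chi_i}$ by (1). Thus $\partial_c$ acts on the $j$-th factor only. There it replaces $c$ by $c-1$, and a second application gives zero. The last assertion follows in the same way from \ref{families}(1).

\subsection{A characterization for spaced families}\label{kernel}
Let $W_I\subset C$ be the span of the standard monomials whose indices are the elements of $I$, each taken once. For $\bI$ spaced, put $W_\bI=W_{I_1}\cdots W_{I_k}$. Define $W_\bI^{st}\subset C^{st}$ in the same way.

\begin{lem}
Consider the operators $\partial_c$ with $B_j<c\le A_j$ for some $j$. Their common kernel in $W_\bI$ has the $\omega_\bI^\chi$ as a basis. Their common kernel in $W_\bI^{st}$ is $\Q\,\omega_\bI$.
\end{lem}

The intervals are disjoint and in decreasing order. So a product of standard monomials supported on $I_1,\dots,I_k$ is a standard monomial, and it determines its factors. The common kernel is therefore the tensor product of the kernels for the separate intervals, and we may take $k=1$.

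The symmetric group of $I$ acts on $W_I$ by permuting the indices. Let $\partial'$ be the derivation which replaces $c-1$ by $c$. On $W_I$ we have $\partial'\partial_c=1+\sigma_c$, where $\sigma_c$ is the transposition of $c-1$ and $c$. So an element $w$ of the common kernel transforms by the sign character.

The space $W_I$ has a basis made of products of factors $z_{uv}$ and of one wedge product of generators. The group permutes this basis up to signs. A basis element containing $z_{uv}$ is fixed by the transposition of $u$ and $v$, so it does not occur in $w$. The other basis elements form one orbit for each charge. The kernel thus has dimension at most one in each charge, and it contains $\omega_I^\gamma$ by \ref{shift}(1). For $W_I^{st}$ the argument is the same, and only one basis element has no factor $z_{uv}$.

\section{Expansion of the twisted trace}

\subsection{The map $\tilde\Phi$}\label{phitilde}
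We define a linear map $\tilde\Phi:C^{st}\to\tilde R$ on standard monomials by
\[
\tilde\Phi\Bigl(\prod z_{uv}\cdot x_{u_1}\cdots x_{u_r}\Bigr)=\Bigl(\prod\delta(u,v)\Bigr)\rtimes\tilde\pi([u_1]+\dots+[u_r]),
\]
where the right side is zero if some $u_i\le-1$. By \ref{induction}, it is zero or the normalized twisted trace of a standard module. Distinct standard monomials with non-negative indices give distinct standard modules.

\begin{prop}
For $w\in C^{st}$ we have $\tilde\Phi(z_{uv}w)=\delta(u,v)\rtimes\tilde\Phi(w)$ and $\tilde\Phi(\partial_cw)=\Jac_c^\theta\tilde\Phi(w)$.
\end{prop}

For $u\ne v$, the first equality is the definition together with \ref{induction}(i). For $u=v$ we have $z_{uu}=x_u^2$. The equality then follows from \ref{induction}(ii) if $u\ge0$, and from the conventions if $u<0$.

By the first equality and \ref{jacquet}(i), it suffices to prove the second for a word $w$ with distinct indices. Then $\partial_cw$ is zero if $c$ does not occur. Otherwise it is the word in which $c$ is replaced by $c-1$. If $c\le0$, or if $w$ has an index $\le-1$, this word has an index $\le-1$ and both sides vanish. The remaining cases are \ref{jacquet}(ii).

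\subsection{The case of spaced families}\label{spacedGL}

\begin{prop}
If $\bI$ is spaced, $\tilde\pi(\psi)$ is a non-zero multiple of $\tilde\Phi(\omega_\bI)$.
\end{prop}

By (L) and the lemma of \ref{standard}, we have $\tilde\pi(\psi)=\tilde\Phi(w)$ for some $w\in W_\bI^{st}$. Let $B_j<c\le A_j$. By \ref{families}(1) we have $D_c\pi(\psi)=0$, and hence $\tilde\Phi(\partial_cw)=0$. The indices of $\partial_cw$ are positive, so $\partial_cw=0$. We conclude by \ref{kernel}.

\subsection{The general case}\label{thmGL}
A self-dual parameter can be written $\psi_1+\psi_0+\psi_1^\vee$, where all the $\rho$ in $\psi_0$ are self-dual. By \ref{induction}(iii), its twisted trace is $\pi(\psi_1)\rtimes\tilde\pi(\psi_0)$. So the following theorem covers every self-dual parameter.

\begin{thm}
Let $\bI$ be any family ordered by $a$, and let $\psi$ be its parameter. Then
\[
\tilde\pi(\psi)=(-1)^{\sum_j\lfloor b_j^2/4\rfloor}\,\tilde\Phi(\omega_{I_1}\cdots\omega_{I_k}).
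\]
The expansion of the right side in standard modules is given by \ref{wick}(1) with all $t_j=1$.
\end{thm}

Let $Y(\bI)$ be the right side. We first show that it is proportional to $\tilde\pi(\psi)$. Reorder the family by $B$, by repeatedly exchanging neighbours $I_i,I_j$ with $i<j$ and $B_i<B_j$. Since $a_i\ge a_j$, such a pair satisfies $I_j\subset I_i$. By \ref{omega}(i), the product only changes by a sign. Choose $\bI'$ dominating the reordered family, and apply $\Jac^\theta_\bc$ to the proposition of \ref{spacedGL} for $\bI'$. By \ref{shift} and \ref{phitilde}, $\tilde\Phi(\omega_{\bI'})$ becomes $\pm Y(\bI)$. The trace $\tilde\pi(\psi')$ becomes the twisted trace of an extension of $\pi(\psi)$, that is, $\pm\tilde\pi(\psi)$. So $Y(\bI)=\lambda(\bI)\,\tilde\pi(\psi)$ for a scalar $\lambda(\bI)$.

We prove that $\lambda(\bI)=1$ by induction on $\sum b_j$. Let $I=[B,A]$ be an interval of the family of maximal cardinality $b$, and put $a=A+B+1$. If $b=1$, or if the family is empty, the assertion is the definition of $\tilde\Phi$. Assume that $b\ge2$.

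Suppose first that $I$ occurs at least twice. An interval on the same line placed between two copies of $I$ has the same value of $a$. So it is contained in $I$ and its cardinality has the parity of $b$. By \ref{omega}(i), its factor commutes with $\omega_I$. Let $\bI^-$ be the family with two copies of $I$ removed. Then \ref{omega}(ii) and \ref{families}(1) give $Y(\bI)=\Speh(\rho,a,b)\rtimes Y(\bI^-)$. We conclude by induction and \ref{induction}(iii).

Suppose now that $I$ occurs once. Let $\mu(\bI)$ be the standard monomial formed from the $z_{A_j-i,B_j+i}$ with $0\le i<\lfloor b_j/2\rfloor$, and from the $x_{(a_j-1)/2}$ with $b_j$ odd. Its image is the standard module of $\pi(\psi)$, which has $\sum b_j$ factors. Every standard monomial in $\omega_\bI$ has $\sum b_j$ indices. If it has this image, none of its factors is sent to $1$, so it is $\mu(\bI)$. By (L), $\lambda(\bI)$ is therefore the coefficient of $\mu(\bI)$ in $(-1)^{\sum\lfloor b_j^2/4\rfloor}\omega_\bI$.

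Now $z_{AB}$ divides $\mu(\bI)$. So a matching which contributes to this coefficient contains a pair $e<f$ with $\kappa(e,f)\ne0$ and with indices $A$ and $B$. If $e$ and $f$ lie in different intervals, then $e=(i,B)$ and $f=(j,A)$ with $i<j$. In that case
\[
a_i=2B_i+b_i\le2B+b=a=2A+2-b\le2A_j+2-b_j=a_j\le a_i.
\]
All these are equalities, so $I_i=I_j=I$, which is excluded. Hence $e$ and $f$ lie in one interval, and by maximality they are the two ends of $I$.

Let $\bI^-$ be the family in which $I$ is replaced by $[B+1,A-1]$, or is omitted if $b=2$. It is ordered by $a$, and $\mu(\bI)=z_{AB}\mu(\bI^-)$. Removing the pair $(e,f)$ gives a bijection from the matchings which contain it to the matchings for $\bI^-$. The terms of \ref{wick}(1) correspond up to the factor $(-1)^{b-2}\kappa(e,f)=(-1)^{b-1}z_{AB}$. Since $\lfloor b^2/4\rfloor-\lfloor(b-2)^2/4\rfloor=b-1$, we get $\lambda(\bI)=\lambda(\bI^-)=1$. This proves the theorem.

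\subsection{Examples and comments}\label{examples}
Put $\Omega_I=(-1)^{\lfloor|I|^2/4\rfloor}\omega_I$. Sorting the matchings of $[B,A]$ according to the partner of $B$ gives
\[
\Omega_{[B,A]}=\sum_{B<c\le A}(-1)^{A-c}z_{Bc}\,\Omega_{[B+1,A]\setminus\{c\}}+(-1)^{\lfloor b/2\rfloor}\Omega_{[B+1,A]}\,x_B.
\]
We have $\Omega_{[B+1,A]\setminus\{c\}}=\partial_c\cdots\partial_{B+2}\Omega_{[B+2,A]}$. So for $B\ge0$, the image of this identity under $\tilde\Phi$ is the formula of \cite[2.2]{MW} with $\zeta=+$.

Now let $\rho$ be trivial and $\bI=(\{0\},[-1,1])$. Then $\pi(\psi)$ is induced from the trivial representation of $GL(1)\times GL(3)$. Three matchings contribute, and
\[
\tilde\pi(\psi)=\tilde\Phi\bigl(z_{1,-1}\,x_0x_0-2z_{1,0}+x_1x_0\bigr).
\]
The middle term is the standard module $\St(2)\nu^{1/2}\times\St(2)\nu^{-1/2}$. It has coefficient $-2$ here, and coefficient $0$ in the ordinary character of $\pi(\psi)$.

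By Tadi\'c's classification \cite{T0}, every $\theta$-stable irreducible unitary representation of $GL(N,F)$ has the form $\tau\times\pi(\psi)\times{}^\theta\tau$ with $\psi$ as in the theorem. So the theorem and \ref{induction}(iii) give all their twisted traces.

\section{Classical groups: setting and general properties}

\subsection{The groups and their tempered representations}\label{tempered}
Fix one of the two series, $Sp(2n,F)$ or split $SO(2n+1,F)$, with compatible Whittaker data. Let $R(H)$ be the sum over $n$ of the Grothendieck groups, tensored with $\Q$. It is an $R$-module for induction, again written $\rtimes$, and $\tau\rtimes X={}^\theta\tau\rtimes X$. Let $\Jac_c$ be the Jacquet functor which removes $\rho\nu^c$. Tadi\'c's formula \cite{T2} gives
\[
\Jac_c(\tau\rtimes X)=(D_c\tau+D_c'\tau)\rtimes X+\tau\rtimes\Jac_cX.\tag{1}
\]

From now on we only use lines \emph{of good parity}, those for which $[u]$ has the same type, orthogonal or symplectic, as the dual group. Let $\phi=[u_1]+\dots+[u_r]$, and let $\epsilon=(\epsilon_1,\dots,\epsilon_r)$ be a sequence of signs. Consider the conditions:
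\begin{itemize}
\item[(a)] $\phi$ is a parameter for a group of the series, and $\prod\epsilon_i=1$;
\item[(b)] $\epsilon_i=\epsilon_j$ whenever $u_i=u_j$;
\item[(c)] $u_i\ge-1/2$ for all $i$, and $\epsilon_i=1$ whenever $u_i=-1/2$.
\end{itemize}
When they hold, $\pi(\phi,\epsilon)$ denotes the irreducible tempered representation given by \cite[Theorem 1.5.1]{A}. Otherwise we put $\pi(\phi,\epsilon)=0$. By \cite[\S2.4]{A},
\[
\delta(u,u)\rtimes\pi(\phi,\epsilon)=\sum_{\eta=\pm}\pi\bigl(\phi+[u]+[u],(\epsilon,\eta,\eta)\bigr).\tag{2}
\]
We also need Atobe's computation of Jacquet modules \cite[\S4, in particular Theorem 4.2]{At1}. Suppose that $c$ is not one of the $u_i$. Then $\Jac_c\pi(\phi,\epsilon)=0$, and with $\phi'=\phi+[c]+[c-1]$ we have
\begin{gather}
\Jac_c\,\pi\bigl(\phi+[c],(\epsilon,\eta)\bigr)=\pi\bigl(\phi+[c-1],(\epsilon,\eta)\bigr),\tag{3}\\
\begin{aligned}
\Jac_c\,\pi\bigl(\phi+[c]+[c],(\epsilon,\eta,\eta)\bigr)={}&\delta(c,c-1)\rtimes\pi(\phi,\epsilon)\\
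&+\pi\bigl(\phi',(\epsilon,\eta,\eta)\bigr)-\pi\bigl(\phi',(\epsilon,-\eta,-\eta)\bigr).
\end{aligned}\tag{4}
\end{gather}
Our conventions include the boundary cases. For $c=0$, the right side of (3) is $0$ and that of (4) is $\pi(\phi,\epsilon)$. For $c<0$, all terms vanish.

\subsection{Construction of the packets}\label{packets}
Let $\psi$ be a parameter of good parity for a group of the series, and let $\bI$ be its family, ordered by $B$. For $\chi$ as in \ref{omega}, put
\[
l_j=(b_j-|\chi_j|)/2,\qquad\eta_j=\sgn(\chi_j)\,(-1)^{\sum_ib_i},
\]
where the sum is over the $i>j$ with $I_i$ on the line of $I_j$. The sign $\eta_j$ plays no role when $\chi_j=0$. In this way the sequences $\chi$ correspond bijectively to the data $(l_j,\eta_j)$ of \cite{At2}, up to equivalence and before the sign condition is imposed.

Suppose that $\bI$ is spaced. Let $\phi$ be the sum of the $[u]$ with $B_j+l_j\le u\le A_j-l_j$ for some $j$, and give $[u]$ the sign $\epsilon_u=\eta_j(-1)^{u-B_j-l_j}$. We call $\chi$ \emph{admissible} if the product of these signs is $1$. In that case $\pi(\bI,\chi)$ is the Langlands quotient of the standard module whose factors are $\pi(\phi,\epsilon)$ and the $\delta(A_j-i,B_j+i)$ with $0\le i<l_j$. Otherwise we put $\pi(\bI,\chi)=0$.

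In general one chooses $\bI'$ dominating $\bI$ and puts
\[
\pi(\bI,\chi)=\Jac_\bc\,\pi(\bI',\chi).\tag{1}
\]
The theorem of M{\oe}glin \cite{M1}, as reformulated in \cite[\S3]{At2}, says that $\pi(\bI,\chi)$ is zero or irreducible, and that the non-zero ones are the members of the Arthur packet $\Pi_\psi$. An arbitrary parameter is $\psi_1+\psi_0+\psi_1^\vee$ with $\psi_0$ its part of good parity. Its packet consists of the irreducible representations $\pi(\psi_1)\rtimes\pi$ with $\pi\in\Pi_{\psi_0}$ \cite[\S2]{At2}. It is therefore enough to treat good parity.

\subsection{The map $\Phi$}\label{phi}
To a word $x_{u_1}^{s_1}\cdots x_{u_r}^{s_r}$ on one line we attach
\[
\phi=[u_1]+\dots+[u_r],\qquad\epsilon_i=(-1)^{r-i}s_i.
\]
The alternation of signs on equal indices is exactly condition (b). For several lines we take the sum of these data. We define a linear map $\Phi:C\to R(H)$ by sending the standard monomial formed from this word and from $\prod z_{uv}$ to $(\prod\delta(u,v))\rtimes\pi(\phi,\epsilon)$. This is zero or a standard module.

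\begin{prop}
For $w\in C$ we have $\Phi(z_{uv}w)=\delta(u,v)\rtimes\Phi(w)$ and $\Phi(\partial_cw)=\Jac_c\Phi(w)$. Moreover $\Phi(wx_u^s)=0$ if $u\le-1$.
\end{prop}

The first equality needs proof only for $u=v$. Multiplying a word by $z_{uu}=x_u^+x_u^-+x_u^-x_u^+$ inserts two adjacent letters, and this does not change the signs $\epsilon_i$ of the other letters. So the equality is \ref{tempered}(2).

By \ref{tempered}(1), it then suffices to prove the second equality for a word in which $c$ occurs at most twice. If $c$ does not occur, both sides vanish. If it occurs once, the equality is \ref{tempered}(3). If it occurs twice, we have
\[
\partial_c(x_c^sx_c^{-s})=x_{c-1}^sx_c^{-s}+x_c^sx_{c-1}^{-s}=z_{c,c-1}+x_c^sx_{c-1}^{-s}-x_c^{-s}x_{c-1}^s,
\]
and the equality is \ref{tempered}(4).

For the last assertion, take $w$ to be a word and move $x_u^s$ to the left of the letters of index $v<u$. Every resulting term has either a factor $z_{uv}$ with $u+v<-1$, or a letter of index $\le-1$. So $\Phi$ kills it.

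\medskip
Consider a word on one line of length $r$ and charge $\gamma$, with $q$ minus signs. Then $r=\gamma+2q$, so
\[
\prod\epsilon_i=(-1)^{r(r-1)/2+q}=(-1)^{\gamma(\gamma-1)/2}.
\]
The determinant of $\phi$ and the parity of its dimension depend only on $r$ modulo $2$. So condition (a) depends only on the total charges on the various lines. We call these charges admissible when it holds, in agreement with \ref{packets}. Thus $\Phi$ kills the monomials whose charges are not admissible. It sends the standard monomials with non-negative indices and admissible charges to distinct standard modules.

\section{Expansion of the members of a packet}

All the families in this section define parameters for groups of our series. We put
\[
X(\bI,\chi)=(-1)^{\sum_jl_j(b_j-l_j)}\,\Phi(\omega_\bI^\chi).
\]
For $\bI$ spaced, the $X(\bI,\chi)$ with $\chi$ admissible are linearly independent. Let $K_\bI$ be their span.

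\subsection{Subspaces spanned by irreducible representations}\label{full}
We call a subspace of $R(H)$ \emph{full} if it is spanned by irreducible representations. An intersection of full subspaces is full.

\begin{lem}
(i) Let $K$ be full, let $c\ne0$, and suppose that $\Jac_c^2K=0$. Then the image under $\Jac_c$ of a full subspace of $K$ is full. So is the inverse image in $K$ of a full subspace.

(ii) If $\bI$ is spaced, $\Phi(W_\bI)$ and $K_\bI$ are full.
\end{lem}

Part (i) is the usual argument on highest derivatives \cite[Lemma 3.1.3]{J}. Let $\sigma\in K$ be irreducible with $\Jac_c\sigma\ne0$. It embeds in $\rho\nu^c\rtimes\sigma'$ for an irreducible constituent $\sigma'$ of $\Jac_c\sigma$, and $\Jac_c\sigma'=0$. Since $c\ne0$, \ref{tempered}(1) gives $\Jac_c(\rho\nu^c\rtimes\sigma')=\sigma'$. So $\Jac_c\sigma=\sigma'$, and $\sigma$ is the only constituent of $\rho\nu^c\rtimes\sigma'$ not killed by $\Jac_c$. Thus $\Jac_c$ sends the irreducibles of $K$ which it does not kill to distinct irreducibles, and (i) follows.

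By the lemma of \ref{standard}, $\Phi(W_\bI)$ is the span of all the standard modules which have the infinitesimal character of $\psi$ and whose exponent has all its terms at most $(m-1)/2$. By (L) it is full. Every $\partial_c^2$ kills $W_\bI$. By \ref{kernel} and \ref{phi}, $K_\bI$ is the common kernel in $\Phi(W_\bI)$ of the $\Jac_c$ with $B_j<c\le A_j$. It is full by (i).

\medskip
Suppose that $\bI'$ dominates a family $\bI$ whose indices are positive. By \ref{shift}, part (i) applies at each step of $\bc$. Hence:

\medskip\noindent
(1) \emph{The map $\Jac_\bc:K_{\bI'}\to R(H)$ sends $X(\bI',\chi)$ to $X(\bI,\chi)$. Images and inverse images of full subspaces under this map are full.}
\medskip

For $\bI$ spaced, we call a set of admissible $\chi$ \emph{full} if the corresponding $X(\bI,\chi)$ span a full subspace. Two spaced families with the same sequence of lines and cardinalities are dominated by a common family. By (1), fullness depends only on this sequence. So we may always make room to insert further intervals.

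We want to show that each $\chi$ forms a full set by itself. For integers $b\ge1$ and $t$, consider the two assertions:

\medskip\noindent
$P^\pm(b,t)$: \emph{Suppose that in a spaced family a singleton immediately precedes or follows, on its line, an interval of cardinality $b$. Let $s$ and $\gamma$ be the coordinates of $\chi$ at the singleton and at the interval. Then the set defined by $\pm s\gamma\ge t$ is full.}
\medskip

Both hold for $t>b$, since the sets are then empty.

\subsection{Moving a singleton across an interval}\label{exchange}

\begin{lem}
$P^-(b,t+2)$ implies $P^+(b,t)$.
\end{lem}

We may assume that $t\le b$. Take a spaced family as in $P^+(b,t)$, and let $I=[B,A]$ be the interval. Replace the singleton by $\{B\}$. The new family is ordered by $B$, and so is the one obtained from it by exchanging $\{B\}$ and $I$. Choose dominating families for these two, and let $f$ and $g$ be the corresponding maps of \ref{full}(1). Write $X_{s,\gamma}$ and $X'_{s,\gamma}$ for the basis elements of their domains, omitting the other coordinates of $\chi$. By \ref{omega}(iii),
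\[
f(X_{s,\gamma})=\pm g(X'_{-s,\gamma+2s})\ \text{ if }s\gamma<b,\qquad f(X_{s,\gamma})=0\ \text{ if }s\gamma=b.\tag{1}
\]
The same holds with the roles of $f$ and $g$ exchanged. The map $(s,\gamma)\mapsto(s',\gamma')=(-s,\gamma+2s)$ is an involution of the set of pairs with $s\gamma<b$. It preserves the total charge, and $s'\gamma'=-s\gamma-2$.

We claim that the $f(X_{s,\gamma})$ with $s\gamma<b$ are linearly independent, when the other coordinates vary as well. By (1), we may check this for the family in which $\{B\}$ follows $I$. The product of a standard monomial of $W_I$ by $x_B^s$ on the right is either zero or a standard monomial which determines both factors. If $s\gamma<b$, then $\omega_I^\gamma$ contains a word ending in $x_B^{-s}$. So the elements $\omega_I^\gamma x_B^s$ with $s\gamma<b$ are non-zero and involve disjoint sets of standard monomials. This remains true after multiplying by the other factors, and the claim follows from the end of \ref{phi}.

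By $P^-(b,t+2)$, the $g(X'_{s',\gamma'})$ with $-s'\gamma'\ge t+2$ span a full subspace. By (1), it is the span of the $f(X_{s,\gamma})$ with $t\le s\gamma<b$. By the claim, its inverse image under $f$ is the span of the $X_{s,\gamma}$ with $s\gamma\ge t$. This span is therefore full.

\subsection{Removing two singletons}\label{deletion}

\begin{lem}
Let $\bI^+$ be a spaced family with two singletons $\{d\},\{c\}$, $d>c$, which are consecutive on their line. Let $\bI$ be the family obtained by removing them. Let $\Sigma$ be a full set for $\bI^+$. Keep the elements of $\Sigma$ whose coordinates at the two singletons are opposite, and erase these two coordinates. The resulting set is full for $\bI$.
\end{lem}

Put $J_1=\Jac_{c+1}\circ\dots\circ\Jac_d$ and $J_2=\Jac_{-c}\circ\dots\circ\Jac_c$. Write a standard monomial of $W_\bI$ as $w'w''$, where $w''$ collects the indices less than $c$ on our line. The standard monomials of $W_{\bI^+}$ are the $w'x_d^rx_c^sw''$, and
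\[
J_1\Phi(w'x_d^rx_c^sw'')=\Phi(w'x_c^rx_c^sw'').\tag{1}
\]
This is zero if $r=s$. We claim that
\[
J_2\Phi(w'x_c^rx_c^{-r}w'')=\Phi(w'w'').\tag{2}
\]
Write $w''$ as a combination of products of generators, and apply $\partial_c,\dots,\partial_{-c}$ by the Leibniz rule. They do not affect $w'$. In every term, one letter of index $c$ survives, and the last derivation creates a letter of index $-c-1$. Suppose that this letter lies to the right of the surviving one. Moving it to the right end only creates factors $z_{-c-1,v}$ with $v<c$, which $\Phi$ kills. So the term is killed by $\Phi$, by \ref{phi}. In the only other term, all the derivations have acted on $x_c^r$. That term is $w'x^r_{-c-1}x_c^{-r}w''$. By the same argument it has the same image as $z_{c,-c-1}w'w''$. Since $\delta(c,-c-1)=1$, this proves (2).

Summing (2) over $r$ gives
\[
J_2\bigl(\delta(c,c)\rtimes X\bigr)=2X\quad\text{for all }X\in\Phi(W_\bI).\tag{3}
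\]
Let $\sigma\in\Phi(W_{\bI^+})$ be irreducible. It is a constituent of a standard module $\Phi(w'x_d^rx_c^sw'')$. The proof of \ref{full}(i) applies at each step of $J_1$, so $J_1\sigma$ is zero or irreducible. In the second case, by (1), it is a constituent of $\delta(c,c)\rtimes\Phi(w'w'')$. It is then a constituent of $\delta(c,c)\rtimes\sigma'$ for some irreducible constituent $\sigma'$ of $\Phi(w'w'')$. Since $\Phi(W_\bI)$ is full, it contains $\sigma'$. By (3) and exactness, $J_2J_1\sigma$ is a multiple of $\sigma'$.

So $J_2J_1$ sends full subspaces of $\Phi(W_{\bI^+})$ to full subspaces. By (1) and (2), it acts on the $X(\bI^+,\chi)$ by the rule in the statement. This proves the lemma.

\begin{cor}
The assertions $P^\pm(b,t)$ hold for all $b$ and $t$.
\end{cor}

By \ref{exchange}, $P^+(1,1)$ holds. It says that the equality of the coordinates at two consecutive singletons defines a full set.

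We show that $P^+(b,t)$ implies $P^-(b,t)$. Insert two singletons between the given singleton and the interval. Let $r$ be the coordinate at the one next to the given singleton, and $r'$ the coordinate at the one next to the interval. The set defined by $r=s$ and $r'\gamma\ge t$ is full, by $P^+(1,1)$ and $P^+(b,t)$. Removing the two new singletons imposes $r'=-r$, and leaves the set defined by $-s\gamma\ge t$. So this set is full.

Together with \ref{exchange}, this gives the corollary by descending induction on $t$.

\subsection{The case of spaced families}\label{spacedH}

\begin{prop}
If $\bI$ is spaced, then $\pi(\bI,\chi)=X(\bI,\chi)$ for all $\chi$.
\end{prop}

Both sides vanish if $\chi$ is not admissible. Fix $j$ and $t\ge0$. Insert two singletons just before $I_j$, and let $s$ be the coordinate at the second one. By $P^+(b_j,t)$ and $P^-(b_j,-t)$, the set defined by $s\chi_j=t$ is full. Removing the singletons, we see that the set defined by $|\chi_j|=t$ is full for $\bI$. Taking intersections over $j$, we find that the $X(\bI,\chi)$ with given $l_1,\dots,l_k$ span a full subspace $K$.

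A standard monomial in $\omega_{I_j}^{\chi_j}$ has at most $l_j$ factors $z_{uv}$, and such a factor contributes terms $(u-v)/2$ to the exponent. The largest possible value $(A_j-B_j)/2$ comes only from $z_{A_jB_j}$. Repeating this with $[B_j+1,A_j-1]$, and so on, we see that the leading term \ref{wick}(2) has strictly the largest exponent for the lexicographic order. This order is compatible with unions of multisets. Hence
\[
X(\bI,\chi)=S_\chi+\text{standard modules of lexicographically smaller exponent},
\]
where $S_\chi$ comes from the product of the leading terms. Comparing \ref{packets} and \ref{phi}, we see that $S_\chi$ is the standard module of $\pi(\bI,\chi)$. For given $l_1,\dots,l_k$, the $S_\chi$ are distinct and have the same exponent.

Let $\sigma=\sum c_\chi X(\bI,\chi)$ be an irreducible representation in $K$. By (L), its expansion has a single term of largest exponent, namely its own standard module, with coefficient $1$. So one $c_\chi$ equals $1$ and the others vanish, and $\sigma=X(\bI,\chi)=\pi(\bI,\chi)$. Since $K$ is full, every $\chi$ with the given $l_j$ is obtained in this way.

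\subsection{The general case}\label{thmH}

\begin{thm}
Let $\psi$ be any Arthur parameter of good parity for $Sp(2n,F)$ or split $SO(2n+1,F)$, and let $\bI$ be its family, ordered by $B$. For every $\chi$ we have, in the Grothendieck group,
\[
\pi(\bI,\chi)=(-1)^{\sum_jl_j(b_j-l_j)}\,\Phi\bigl(\omega_{I_1}^{\chi_1}\cdots\omega_{I_k}^{\chi_k}\bigr).
\]
The expansion of the right side in standard modules is given by the coefficient of $t_1^{\chi_1}\cdots t_k^{\chi_k}$ in \ref{wick}(1).
\end{thm}

Choose $\bI'$ dominating $\bI$, and apply $\Jac_\bc$ to the proposition of \ref{spacedH} for $\bI'$. The left side becomes $\pi(\bI,\chi)$ by \ref{packets}(1). The right side becomes $X(\bI,\chi)$ by \ref{phi} and \ref{shift}.

\subsection{Signs and transfer}
We keep the notation of \ref{thmH}. Let $\varepsilon(\bI)$ be the product of the signs $(-1)^{b_i(b_j-1)}$ over the pairs $i<j$ on a common line with $a_i<a_j$.

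\begin{cor}
The virtual representation
\[
\varepsilon(\bI)\sum_\chi(-1)^{\sum_j\left(\lfloor b_j^2/4\rfloor+l_j(b_j-l_j)\right)}\,\pi(\bI,\chi)
\]
is stable, and its transfer is $\tilde\pi(\psi)$.
\end{cor}

The map $\Phi$ sends a word of $C^{st}$ to $\sum_\epsilon\pi(\phi,\epsilon)$. When $\phi$ is a parameter for the series, this sum is stable with transfer $\tilde\pi(\phi)$, by the tempered case of \cite[Theorem 2.2.1]{A}. Stability and transfer are compatible with induction. So $\Phi(\omega_\bI)$ is stable with transfer $\tilde\Phi(\omega_\bI)$. The former is computed by \ref{thmH}. For the latter, note that $i<j$ and $a_i<a_j$ imply $I_i\subset I_j$. By \ref{omega}(i), reordering the family by $a$ multiplies $\omega_\bI$ by $\varepsilon(\bI)$. We then apply \ref{thmGL}.

\medskip
This recovers the transfer theorem of \cite[4.7 and 5.7]{MW}, in the parametrization of \ref{packets} and directly for the Whittaker normalization. The signs which depend on the order of the blocks appear here as commutation signs of the $\omega_I$.

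When the intervals overlap, different matchings can give the same standard module, and cancellations occur. They are complete exactly when $\pi(\bI,\chi)=0$. We do not know a form of (I) or (II) without cancellation.

\end{document}
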